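# THE CRITICAL TEMPERATURE OF KAC-ISING MODELS TO ALL ORDERS

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the critical inverse temperature of ferromagnetic Kac-Ising models of range $\gamma^{-1}$ in dimensions $d\ge4$ up to an error $O(\exp(-c\gamma^{-d/200}))$. It is given by a truncation of an explicit series in $\gamma^d$, which is therefore asymptotic to all orders. Reflection positivity is not assumed, and the critical dimension $d=4$ is included. The proof combines a truncated renormalization group flow for block spins with a criterion for long range order that uses the magnetization at a single positive field.

## 1. Introduction

Kac potentials [KUH] are weak interactions of long range $\gamma^{-1}$. As $\gamma\downarrow0$ their thermodynamics becomes that of mean field theory [LP]. At positive $\gamma$, fluctuations move the critical inverse temperature $\beta_c(\gamma)$ of the Kac-Ising model away from the mean field value $1$. Cassandro, Marra, and Presutti [CMP] bounded this shift from below in $d=2$. Cassandro and Presutti [CP] and Bovier and Zahradník [BZ] showed that it tends to zero for all $d\ge2$. Theorem 1 of [BZ] gives the rate

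$$\beta_c(\gamma)\le 1+\gamma^{\frac{(1-\epsilon)d}{(2d+2)(d+1)}}.$$

More is known in special situations. For a particular reflection positive interaction in $d\ge3$, Bricmont, Fontaine, and Speer [BFS] located the critical point to first order. For $d>4$, spread-out Ising models can be treated by the lace expansion [S] or by the recent method of Duminil-Copin, Markar, Panis, and Slade [DMPS], which gives $\beta_c=1+O(\gamma^d)$. For self-avoiding walk and percolation above their critical dimensions, van der Hofstad and Sakai [HSa] found the critical point up to $O(\gamma^{2d})$. For nearest neighbour self-avoiding walk, an expansion to all orders in a different parameter, $1/d$, is due to Hara and Slade [HS].

Formal expansions in the inverse range go back to Brout [Br]; see [PRV] for a systematic account. Our purpose is to prove that for $d\ge4$ the whole formal series describes $\beta_c$, with a remainder smaller than any power of $\gamma$. We avoid analysing the critical theory itself. Perturbation theory is used up to an exponentially large scale, and correlation inequalities take over from there.

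Let $|\cdot|$ be the sup-norm. Let $J:\mathbb R^d\to[0,\infty)$ be even and bounded, vanish for $|x|>1$, and be continuous at the origin and almost everywhere, with $J(0)>0$ and $\int J=1$. The normalized indicator of the cube, used in [BZ], is an example. Put

$$J_\gamma(x)=\frac{J(\gamma x)}{\sum_{y\in\mathbb Z^d}J(\gamma y)},\qquad x\in\mathbb Z^d. \tag{1.1}$$

For the couplings $\gamma^dJ(\gamma x)$ of [BZ], the critical value below has to be divided by $\sum_y\gamma^dJ(\gamma y)$. We consider spins $\sigma_x=\pm1$ with formal weight

$$\exp\Big(\frac\beta2\sum_{x\ne y}J_\gamma(x-y)\sigma_x\sigma_y+h\sum_x\sigma_x\Big),\qquad h\ge0 .$$

We write $\langle\cdot\rangle_{\beta,h}$ for the infinite volume plus state, and set

$$M(\beta,h)=\langle\sigma_0\rangle_{\beta,h},\qquad \beta_c(\gamma)=\inf\{\beta:M(\beta,0)>0\}.$$

At $h=0$ the Gibbs state is unique for $\beta<\beta_c$. For $\beta>\beta_c$ the plus and minus states are distinct extremal translation invariant Gibbs states.

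In Section 2 we define numbers $b_n(\gamma)$ by a recursion that involves only $J_\gamma$. With $G=\sum_{n\ge1}J_\gamma^{*n}$, the first two are given by

$$b_1(\gamma)\gamma^d=G(0),\qquad b_2(\gamma)\gamma^{2d}=-\tfrac23\sum_xG(x)^3. \tag{1.2}$$

**Theorem 1:** *Let $d\ge4$ and $K=\lfloor\gamma^{-d/200}\rfloor$. There are $C,\gamma_0>0$, depending only on $d$ and $J$, such that for $\gamma<\gamma_0$ one has $|b_n(\gamma)|\le(Cn^{12})^n$ for all $n$, and*

$$\Big|\beta_c(\gamma)-1-\sum_{n=1}^Kb_n(\gamma)\gamma^{dn}\Big|\le4e^{-K/176}. \tag{1.3}$$

*Each $b_n(\gamma)$ has a limit $b_n$ as $\gamma\downarrow0$. If $J\in C^\infty(\mathbb R^d)$, then $b_n(\gamma)-b_n$ vanishes faster than any power of $\gamma$.*

**Remark:** The bound on $b_n(\gamma)$ allows (1.3) to be truncated at any fixed order $N$:

$$\beta_c(\gamma)=1+\sum_{n=1}^Nb_n(\gamma)\gamma^{dn}+O(\gamma^{d(N+1)}).$$

For smooth $J$ the same holds with the constants $b_n$. In particular,

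$$\beta_c(\gamma)=1+G(0)-\tfrac23\sum_xG(x)^3+O(\gamma^{3d}).$$

The theorem does not cover $d=2,3$. There the series itself breaks down, since $G(0)=\infty$ for $d=2$ and $\sum G^3=\infty$ for $d=3$. We have not optimized the numerical exponents.

Several of our tools are borrowed. The flow equation is Polchinski's [P], and its inductive estimate follows the scheme of [KKS]. Its probabilistic form is reviewed in [BBD]. The idea of truncating the flow and estimating a remainder comes from [DFG, GM]. Correlation inequalities were used to control perturbation theory in [BFS, BF].

Section 2 constructs the series. Section 3 estimates block spins at the inverse temperature predicted by the series. Section 4 gives the criterion for long range order and completes the proof.

## 2. The perturbation series

We write $\lambda=\gamma^d$, $D=J_\gamma$ and $\bar t=1+t$. Constants $C,c>0$ depend only on $d$ and $J$, and $\gamma$ is always small. Let $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$. Momentum integrals are taken over $[-\pi,\pi]^d$ with normalized measure.

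We have $D\le C\lambda$, and $D(x)\ge c\lambda$ for $|x|\le c/\gamma$. Hence $\omega=1-\hat D$ obeys the familiar bounds

$$c\min(1,|k/\gamma|^2)\le\omega(k)\le C\min(1,|k/\gamma|^2). \tag{2.1}$$

Suppose $|f|\le C$ and $\int|f|^2\le C\lambda$, as is the case for $f=\hat D$. Splitting the integral at $|k|=\gamma$ gives

$$\int|f|^2(1+\bar t\omega)^4e^{-t\omega}\le C\lambda\bar t^{-d/2}. \tag{2.2}$$

Define the probability kernels $P_t=e^{-t(1-D)}$ and $p_t=D*P_t$, so that $G=\int_0^\infty p_t\,dt$. Put $w_t(x)=(1+\gamma|x|/\sqrt{\bar t})^2$ and $\|f\|_t=\sum_xw_t(x)|f(x)|$. The weight is submultiplicative in $x$ and decreases in $t$. For an even kernel $\Sigma$, let

$$[\Sigma]_t=|\hat\Sigma(0)|+\bar t^{-1}\sum_x(1+\gamma|x|)^2|\Sigma(x)|.$$

**Lemma 2.1:** *(i) With $a(t)=\sum_xp_t(x)^2$,*

$$c\lambda\bar t^{-d/2}\le a(t)\le\sup_xp_t(x)\le C\lambda\bar t^{-d/2}.$$

*(ii) For $l\in\{0,1,2\}$ and even kernels $\Sigma_i$,*

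$$\|p_t*\Sigma_1*\dots*\Sigma_l\|_t\le C\prod_{i=1}^l[\Sigma_i]_t .$$

**Proof:** (i) For the lower bound, restrict $a(t)=\int\hat D^2e^{-2t\omega}$ to $|k|\le c\gamma/\sqrt{\bar t}$. For the upper bound, use $p_t=e^{-t}D+\int_0^te^{s-t}D*p_s\,ds$ and estimate $D*p_s$ by (2.2).

(ii) Let $\nabla_y^2f(x)=\frac12(f(x+y)+f(x-y))-f(x)$. Since $\Sigma*f=\hat\Sigma(0)f+\sum_y\Sigma(y)\nabla_y^2f$, it suffices to show that $f=\nabla^2_{y_1}\cdots\nabla^2_{y_l}p_t$ satisfies

$$\|f\|_t\le CA,\qquad A=\prod_i\frac{(1+\gamma|y_i|)^2}{\bar t}.$$

If $\gamma|y|>\sqrt{\bar t}$, the operator $\nabla_y^2$ has norm at most $2w_t(y)\le8(\gamma|y|)^2/\bar t$. We may therefore assume $\gamma|y_i|\le\sqrt{\bar t}$ for all $i$.

Let $\theta$ be a vector of length $2\gamma/\sqrt{\bar t}$ along a coordinate axis, and put $k'=k-i\theta$. The Fourier transform of $e^{\theta\cdot x}f(x)$ is

$$\hat D(k')\,e^{-t(1-\hat D(k'))}\prod_i(\cos(k'\cdot y_i)-1).$$

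Evenness of $D$ gives $\operatorname{Re}\hat D(k')\le\hat D(k)+C/\bar t$. By (2.1),

$$|\cos(k'\cdot y_i)-1|=\cosh(\theta\cdot y_i)-\cos(k\cdot y_i)\le C(1+\bar t\omega(k))\frac{(1+\gamma|y_i|)^2}{\bar t}.$$

Apply Parseval's identity and (2.2), and sum over the $2d$ choices of $\theta$. This gives

$$\sum_xe^{4\gamma|x|/\sqrt{\bar t}}f(x)^2\le CA^2\lambda\bar t^{-d/2}.$$

Since $\sum_xw_t(x)^2e^{-4\gamma|x|/\sqrt{\bar t}}\le C\bar t^{d/2}/\lambda$, the Schwarz inequality finishes the proof. ♦

Formally, a Gaussian transformation turns the spins into a field $\psi$ with covariance $G$, subject to the local force

$$\sqrt\beta\tanh(\sqrt\beta\psi)-\psi=(\beta-1)\psi+\sum_{j\ge1}\tau_j\beta^{j+1}\psi^{2j+1}.$$

Here $\tanh y=\sum_{j\ge0}\tau_jy^{2j+1}$. At the critical point no linear force should remain after all scales have been integrated out. This motivates the following definitions.

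A *force of degree $m$* is a polynomial

$$F(x)=\sum_{y_1,\dots,y_m}F(y_1,\dots,y_m)\,\psi(x+y_1)\cdots\psi(x+y_m)$$

whose kernel is symmetric and invariant under a simultaneous change of sign of the $y_i$. Put $\|F\|_t=\sum_y|F(y)|\max_iw_t(y_i)$. Let $N_t(F)=\|F\|_t$ if $m\ge3$, and $N_t(F)=[\Sigma]_t$ if $F=\Sigma*\psi$ is linear. With $\partial_y=\partial/\partial\psi(y)$, define

$$\Delta_tF=\tfrac12\sum_{y,y'}p_t(y-y')\partial_y\partial_{y'}F,\qquad B_t(F,F')(x)=\sum_y(p_t*F')(y)\,\partial_yF(x).$$

If $F$ has degree $m$, Lemma 2.1 and $d\ge4$ give

$$\begin{gathered}\|\Delta_tF\|_t\le Cm^2\lambda\bar t^{-2}\|F\|_t,\qquad \|p_t*F\|_t\le CN_t(F),\\ \|B_t(F,F')\|_t\le CmN_t(F)N_t(F').\end{gathered} \tag{2.3}$$

In the last two bounds, every linear kernel is convolved with $p_t$, so that part (ii) of the lemma applies.

**Definition 2.2:** *Set $F^{0,0}=F^{-1,j}=0$. For $n,j\ge0$ with $n+j\ge1$, the force $F_t^{n,j}$ of degree $2j+1$ solves*

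$$\partial_tF^{n,j}_t=\Delta_tF_t^{n-1,j+1}+\sum_{\substack{n'+n''=n\\ j'+j''=j}}B_t\big(F_t^{n',j'},F_t^{n'',j''}\big). \tag{2.4}$$

*The initial values are*

$$F_0^{0,j}(x)=\tau_j\beta^{j+1}\psi(x)^{2j+1},\qquad F_0^{n,0}(x)=\mu_n(\beta)\psi(x),\qquad F_0^{n,j}=0\quad(n,j\ge1).$$

*Writing $F_t^{n,0}=\Sigma^n_t*\psi$, the number $\mu_n(\beta)$ is fixed by the condition $\lim_{t\to\infty}\hat\Sigma_t^n(0)=0$.*

This is a recursion, first in $n+j$ and then in $n$. The next lemma shows that it is well defined.

**Lemma 2.3:** *Let $K\ge1$ be any integer, $\ell_t=24K+\log\bar t$, and $\beta\in\mathbb C$ with $|\beta|\le2$. There is $C_1$, depending only on $d$ and $J$, such that for $1\le n+j\le K$,*

$$N_t(F_t^{n,j})\le\lambda^n\bar t^{\,j-1}(C_1\ell_t^4)^{3n+2j-1}. \tag{2.5}$$

*Each $\mu_n$ is a real polynomial in $\beta$, and $|\mu_n(\beta)|\le(Cn^{12}\lambda)^n$.*

**Proof:** We follow the order of the recursion. Put $k=3n+2j-1$. The sum in (2.4) has at most $(K+1)^2$ terms. By (2.3) and the induction hypothesis,

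$$\|\partial_tF_t^{n,j}\|_t\le CK^3\lambda^n\bar t^{\,j-2}(C_1\ell_t^4)^{k-1}. \tag{2.6}$$

For $j\ge1$, integrate from $0$. Use $\|\cdot\|_t\le\|\cdot\|_s$ for $s\le t$, the bound $\int_0^t\bar s^{\,j-2}ds\le\bar t^{\,j-1}\ell_t$, and $|\tau_j|\le1$. This gives (2.5) if $C_1$ is large.

For $j=0$, note that $4(k-1)\le12K$ and that $(\ell_s/\ell_t)^{12K}\le(\bar s/\bar t)^{1/2}$ for $s\ge t$. Thus (2.6) can be integrated from infinity, and

$$|\hat\Sigma_t^n(0)|\le CK^3\lambda^n\bar t^{-1}(C_1\ell_t^4)^{k-1}.$$

At $t=0$ this bounds $\mu_n$. Since $(1+\gamma|x|)^2\le\bar s\,w_s(x)$, we also have

$$\sum_x(1+\gamma|x|)^2|\Sigma_t^n(x)|\le|\mu_n|+\int_0^t\bar s\,\|\partial_s\Sigma_s^n\|_s\,ds\le CK^3\lambda^n\ell_t(C_1\ell_t^4)^{k-1}.$$

These two estimates give (2.5). The recursion preserves polynomial dependence on $\beta$. It does not involve $K$, so we may take $K=n$ in the bound on $\mu_n$. ♦

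Consider the equation

$$\beta-1=\sum_{n=1}^K\mu_n(\beta)\xi^n. \tag{2.7}$$

Let $|\xi|\le\xi_K=(C_2K^{12}\lambda)^{-1}$, with $C_2$ large. The right side then has modulus at most $\frac12$ for $|\beta|\le2$. By Rouché's theorem there is exactly one root $\beta_K(\xi)$ with $|\beta-1|<1$. It is analytic in $\xi$ and real for real $\xi$.

For $n\le K$ its $n$-th Taylor coefficient does not depend on $K$. We *define* $b_n(\gamma)\lambda^n$ to be this coefficient. Cauchy's estimate with $K=n$ gives

$$|b_n(\gamma)|\le(C_2n^{12})^n. \tag{2.8}$$

From now on $K=\lfloor\lambda^{-1/200}\rfloor$ and $\beta_*=\beta_K(1)$. Since $\xi_K\to\infty$, Cauchy's estimate and (2.8) give

$$\Big|\beta_*-1-\sum_{n=1}^Kb_n(\gamma)\lambda^n\Big|\le e^{-K},\qquad|\beta_*-1|\le C\lambda. \tag{2.9}$$

**Lemma 2.4:** *The formulas (1.2) hold.*

**Proof:** Put $\alpha=\beta^2/3$, $G_t=\int_0^tp_s\,ds$ and $r_t=G(0)-G_t(0)$. Differentiation verifies the following solutions of (2.4), in which all powers are pointwise:

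$$\begin{aligned}
F^{0,1}_t&=-\alpha\psi^3,\qquad F^{1,0}_t=3\alpha r_t\psi,\\
F^{0,2}_t&=\tfrac2{15}\beta^3\psi^5+3\alpha^2\psi^2(G_t*\psi^3),\\
F^{1,1}_t&=\tfrac43\beta^3G_t(0)\psi^3-3\alpha^2r_t\,G_t*\psi^3-9\alpha^2r_t\psi^2(G_t*\psi)+9\alpha^2\psi\,(G_t^2*\psi^2),\\
F^{2,0}_t&=\Big(\mu_2+2\beta^3G_t(0)^2-9\alpha^2r_t\sum_xG_t(x)^2\Big)\psi+9\alpha^2r_t^2\,G_t*\psi+6\alpha^2G_t^3*\psi .
\end{aligned}$$

We have $r_t\le C\lambda/\bar t$ and $\sum G_t=t$, and (2.2) gives $\sum G_t^2\le C\lambda\log\bar t$. Letting $t\to\infty$ yields

$$\mu_1=\beta^2G(0),\qquad\mu_2=-2\beta^3G(0)^2-\tfrac23\beta^4\sum_xG(x)^3.$$

Insert these in (2.7). The terms $G(0)^2$ cancel at order $\xi^2$, and (1.2) follows. ♦

**Lemma 2.5:** *Each $b_n(\gamma)$ converges as $\gamma\downarrow0$. For smooth $J$ it converges faster than any power of $\gamma$.*

**Proof:** The number $b_n(\gamma)$ is a fixed polynomial in the coefficients of $\lambda^{-i}\mu_i$, $i\le n$. It therefore suffices to treat $\lambda^{-n}\mu_n$, which we do by induction on $n$.

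By (2.5), for $t_0\ge1$,

$$\mu_n=-\int_0^{t_0}\partial_t\hat\Sigma_t^n(0)\,dt+O_n(\lambda^nt_0^{-1/2}). \tag{2.10}$$

Unwinding (2.4) writes the integral as a finite linear combination, with coefficients independent of $\gamma$, of terms

$$\beta^{m}\mu_{n_1}\cdots\mu_{n_k}\int A\,\prod_edt_e,\qquad A=\sum_x\prod_ep_{t_e}(x_e-x_e'),\qquad n_i<n .$$

Here $e$ runs over the edges of a connected graph with $l=n-\sum n_i$ independent cycles, and one vertex is held fixed. The times range over a subset of $[0,t_0]^{\rm edges}$ that does not depend on $\gamma$.

Since $p_t=e^{-t}\sum_{i\ge0}t^iD^{*(i+1)}/i!$, the value $A$ is a Poisson average of values of subdivided graphs with lines $D$. After multiplication by $\lambda^{-l}$, these values are Riemann sums. Summing along a spanning tree bounds them by $C^l$. Hence $\lambda^{-l}A$ converges boundedly to the corresponding integral on $\mathbb R^d$. Letting first $\gamma\downarrow0$ and then $t_0\to\infty$ in (2.10) proves convergence. The estimate (2.10) also passes to the limit.

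For smooth $J$, write $A$ as an integral of $\prod_e\hat p_{t_e}(k_e)$ over $l$ loop momenta. Poisson summation gives $\hat D(k)=\hat J(k/\gamma)+O(\gamma^\infty)$ uniformly in $k$, and $\hat J$ decays rapidly. Since $|\hat p_t|\le|\hat D|$, loop momenta larger than $\gamma^{1/2}$ contribute $O(\gamma^\infty)$, both on the lattice and in the continuum. For $t_0=\gamma^{-N}$, the two integrands differ by $O(\gamma^\infty)$ on the remaining region. Thus (2.10) and the induction hypothesis give the rate $O(\gamma^{N/2})$, for every $N$. ♦

## 3. Block spins

In this section $\beta=\beta_*$, $\langle\cdot\rangle=\langle\cdot\rangle_{\beta_*,0}$ and $T=e^K$. Our block spins are the averages $X_t=p_t*\sigma$. Let $\nu$ be the spectral measure of $\langle\sigma_0\sigma_x\rangle$, and put

$$v(t)=\langle X_t(0)^2\rangle=\int\hat D^2e^{-2t\omega}d\nu,\qquad q(t)=\int\hat D^2\omega e^{-2t\omega}d\nu\ge0. \tag{3.1}$$

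The function $v$ is continuous and nonincreasing. Our aim is to bound it from both sides at times of order $T$.

**Lemma 3.1:** *$v(0)\le C\lambda^{1/2}$.*

**Proof:** Both $X_0(0)$ and $X_0(x)$ depend on $\sigma_x$ only through terms of size $O(\lambda)$. The DLR equation at $x$ therefore gives

$$\langle\sigma_xX_0(0)\rangle=\langle\tanh(\beta X_0(x))X_0(0)\rangle+O(\lambda).$$

Multiply by $D(x)$, sum, and use $2ab\le a^2+b^2$. This gives $v(0)\le\langle\tanh^2(\beta X_0(0))\rangle+C\lambda$. Since $\tanh^2y\le y^2-cy^4$ for $|y|\le2$, Jensen's inequality yields

$$v(0)\le\beta^2v(0)-cv(0)^2+C\lambda .$$

Now use $|\beta-1|\le C\lambda$. ♦

To connect the block spins with the flow, we add Gaussian noise. Let $\tilde g_t$ solve

$$d\tilde g_t=-(1-D)*\tilde g_t\,dt+P_{t/2}*dW_t ,$$

where the $W_t(x)$ are independent Brownian motions and the $\tilde g_0(x)$ are independent standard normal variables. All of these are independent of each other and of $\sigma$.

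Let $g_t$ be obtained from $\tilde g_t$ by the Fourier multiplier $\hat D^{1/2}$, taken imaginary where $\hat D<0$. Then $g$ is a centred, possibly complex, Gaussian process. For $s\le t$, and without complex conjugation,

$$\mathbb E[g_s(x)g_t(y)]=\Gamma_{s,t}(x-y),\qquad\Gamma_{s,t}=p_{t+s}+\int_t^{t+s}p_r\,dr. \tag{3.2}$$

Wick's formula holds with this covariance, and hence so do the Gaussian shift and integration by parts formulas for polynomials. By (2.1) and $\int|\hat D|\le C\lambda^{1/2}$,

$$u(t):=\mathbb E|g_t(0)|^2\le\bar t\int|\hat D|e^{-t\omega}\le C\lambda\bar t^{\,1-d/2}+C\lambda^{1/2}\bar te^{-ct}\le C\lambda^{1/2}/\bar t. \tag{3.3}$$

From now on $\mathbb E$ averages over both $\sigma$ and $g$. Define

$$\psi_t=\sqrt\beta X_t+g_t,\qquad Y=\sqrt\beta\sigma-\psi_0 .$$

Then

$$p_t*Y=\sqrt\beta\,(1-D)*X_t-p_t*g_0. \tag{3.4}$$

**Lemma 3.2:** *Let $Q$ be a polynomial in finitely many variables $\psi_r(y)$ with $r\ge t\ge0$.*

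*(i) With $\varphi=\sqrt\beta\psi_0(x)$, one has $\mathbb E[(\sigma_x\cosh\varphi-\sinh\varphi)Q]=0$.*

*(ii) For a polynomial $\Phi$ and $0<s<t$,*

$$\frac d{ds}\mathbb E[\Phi(\psi_s)Q]=-\mathbb E\Big[\Big(\Delta_s\Phi(\psi_s)+\sum_y(p_s*Y)(y)\,\partial_y\Phi(\psi_s)\Big)Q\Big].$$

**Proof:** (i) The first factor equals $\sigma_xe^{-\sigma_x\varphi}$. Condition on $\sigma$. Since $\Gamma_{0,r}=p_r$, the weight $e^{-\sigma_x\sqrt\beta g_0(x)}$ shifts $g_r$ by $-\sqrt\beta\sigma_xp_r(\cdot-x)$. This removes $\sigma_x$ from every $\psi_r$. What remains is

$$\sigma_x\exp\Big(-\beta\sigma_x\sum_{y\ne x}D(x-y)\sigma_y\Big)$$

times a function of the other spins. Its expectation is zero by the DLR equation.

(ii) Conditionally on $\sigma$, differentiate the mean and the covariance of the Gaussian variables. The mean of $\psi_s$ has derivative $-\sqrt\beta(1-D)*X_s$. By (3.2),

$$\partial_s\Gamma_{s,r}=p_s*p_r\quad(r>s),\qquad\frac d{ds}\Gamma_{s,s}=2p_s*p_s-p_s .$$

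The term $-p_s$ produces $-\Delta_s\Phi$. The covariance of $p_s*g_0$ with $g_r$ is $p_s*p_r$ for every $r$. By integration by parts, the other covariance terms therefore add up to $\mathbb E[\sum_y(p_s*g_0)(y)\,\partial_y\Phi\,Q]$. Now use (3.4). ♦

Newman's Gaussian inequality [N] states that in a zero field pair ferromagnet, $\langle X^{2m}\rangle\le(2m-1)!!\,\langle X^2\rangle^m$ for every nonnegative linear combination $X$ of spins. It applies to the plus state, since for even observables the boundary can be treated as one extra spin. Hence, with $C_3$ large,

$$\|\psi_t(x)\|_{L^{16K}}\le\rho_t,\qquad\rho_t^2:=C_3K\,(v(t)+u(t)). \tag{3.5}$$

Let $\eta=\lambda^{1/4}$. Call $t\in[0,T]$ *good* if $v(s)\le\eta/\bar s$ for all $s\le t$. For $s\le T$, Lemma 2.3 gives

$$N_s(F_s^{n,j})\le\lambda^n\bar s^{\,j-1}\Theta^{n+j},\qquad\Theta=CK^{12}.$$

Put $z=C_4K^{13}\eta$ with $C_4$ large. Then $\lambda\Theta\le z$, and $\Theta\bar s\rho_s^2\le z$ for good $s$. Thus for good $s$ and $1\le n+j\le K$,

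$$N_s(F_s^{n,j})\,\rho_s^{2j}\le z^{n+j}/\bar s. \tag{3.6}$$

Our choice of $K$ ensures that, as $\gamma\downarrow0$,

$$K^2z^{1/2}\to0,\qquad K(\lambda\Theta+z^2)=o(\eta). \tag{3.7}$$

Let $F_t=\sum_{1\le n+j\le K}F_t^{n,j}$, always evaluated at $\psi_t$, and let $R_t=Y-F_t$.

**Lemma 3.3:** *If $t$ is good, then $|\mathbb E[R_t(x)\psi_t(0)]|\le\lambda^2T^{-d}$ for all $x$.*

**Proof:** Let $e_m$ be the supremum of $|\mathbb E[R_s(x)Q]|$ over all $x$, all $s\le t$, and all products $Q$ of at most $m$ factors $\psi_r(y)/\rho_r$ with $r\in[s,t]$.

For $m\le3K$, (3.5) and Hölder's inequality give $\|Q\|_{L^2}\le1$. By (3.6) we also have $\|R_s(x)\|_{L^2}\le C$; for the linear terms use $\sum|\Sigma|\le\bar s[\Sigma]_s$. Hence

$$e_m\le C\qquad(m\le3K). \tag{3.8}$$

Now let $m\le K$. Put $H_r=\Delta_rF_r+B_r(F_r,F_r)-\partial_rF_r$. Lemma 3.2(ii) gives

$$\mathbb E[R_s(x)Q]=\mathbb E[R_0(x)Q]+\int_0^s\mathbb E\Big[\Big(H_r(x)+\sum_y(p_r*R_r)(y)\,\partial_yF_r(x)\Big)Q\Big]dr. \tag{3.9}$$

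The lemma may be applied term by term, because the kernels are $C^1$ in $r$ with values in $\ell^1$ and moments are bounded uniformly in the positions. We estimate the three contributions to (3.9).

First, $\beta_*$ solves (2.7) with $\xi=1$. Therefore

$$R_0(x)=\sqrt\beta\Big(\sigma_x-\sum_{j=0}^K\tau_j\varphi^{2j+1}\Big).$$

Let $S$ be the Taylor polynomial of degree $2K$ of $1/\cosh$. The Taylor coefficients of $1/\cosh$ and of $\tanh$ are absolutely summable. Treating $|\varphi|\le1$ and $|\varphi|>1$ separately, we get for all complex $\varphi$

$$\big|R_0(x)-\sqrt\beta\,(\sigma_x\cosh\varphi-\sinh\varphi)S(\varphi)\big|\le C|\varphi|^{2K+2}e^{|\varphi|}.$$

Apply Lemma 3.2(i) to the polynomial $S(\varphi)Q$. Since $\|e^{|\varphi|}\|_{L^4}\le C$ and $\beta\rho_0^2\le z$, we obtain $|\mathbb E[R_0(x)Q]|\le Cz^{K+1}$.

Second, by (2.4), $H_r$ consists of the terms $B_r(F^{n',j'},F^{n'',j''})$ with $n'+j'+n''+j''>K$. There are at most $(K+1)^4$ of them, and each has degree at most $4K+1$. By (2.3), (3.5) and (3.6),

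$$\|H_r(x)\|_{L^2}\le CK^5z^{K+1}\bar r^{-2}.$$

Third, $\sum_y(p_r*R_r)(y)\,\partial_yF_r^{n,j}(x)$ is a linear combination of variables $R_r(y')$, each multiplied by $2j$ factors $\psi_r(\cdot)/\rho_r$. By Lemma 2.1(ii) and (3.6), the absolute values of the coefficients add up to at most $CKz^{n+j}/\bar r$.

Since $\int_0^Tdr/\bar r\le2K$, these three estimates give

$$e_m\le CK^5z^{K+1}+CK^2\Big(ze_m+\sum_{j=1}^Kz^je_{m+2j}\Big)\qquad(m\le K).$$

Let $\mathcal E=\max_{m\le3K}z^{m/4}e_m$. Use the last inequality for $m\le K$ and (3.8) for $m>K$. We find

$$\mathcal E\le Cz^{K/4}+CK^2z^{1/2}\mathcal E .$$

By (3.7) the last term can be absorbed, so $e_1\le Cz^{(K-1)/4}$. Since $z\le\lambda^{1/6}$, this is less than $\lambda^2e^{-dK}$ for small $\gamma$. Finally, $\rho_t\le1$. ♦

**Proposition 3.4:** *At $\beta=\beta_*$ one has $v(T)\le1/T$ and $v(T/2)\ge c\lambda T^{1-d/2}$.*

**Proof:** By (3.2) and (3.4), $\mathbb E[(p_t*Y)(0)\psi_t(0)]=\beta q(t)-a(t)$. For good $t$, Lemma 3.3 therefore gives

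$$\beta q(t)=a(t)+\sum_{1\le n+j\le K}I_{n,j}+O(\lambda^2T^{-d}), \tag{3.10}$$

where $I_{n,j}=\mathbb E[(p_t*F_t^{n,j})(0)\,\psi_t(0)]$. By (2.3) and (3.6),

$$|I_{n,j}|\le Cz^{n+j}\rho_t^2/\bar t,\qquad|I_{1,0}|\le C\lambda\Theta\rho_t^2/\bar t. \tag{3.11}$$

We have $\rho_t^2\le CK\eta/\bar t$ and $a(t)\le C\eta^4/\bar t^2$. By (3.7), everything on the right of (3.10) except $I_{0,1}$ thus adds up to $o(\eta^2)/\bar t^2$, uniformly in good $t$.

The remaining term has a favourable sign. Recall that $F_t^{0,1}=-\frac13\beta^2\psi^3$. Replacing $\psi_t$ by $\sqrt\beta X_t$ in $I_{0,1}$ changes it by at most

$$Cu^{1/2}(u+v)^{3/2}\le C\eta^{5/2}/\bar t^2 .$$

Griffiths' second inequality and the bound $1-\hat p_t\le\bar t\omega$ give

$$\sum_xp_t(x)\langle X_t(x)^3X_t(0)\rangle\ge v\sum_xp_t(x)\langle X_t(x)X_t(0)\rangle=v\int\hat p_t^{\,3}\,d\nu\ge v\,(v-\bar tq).$$

Consequently

$$\big(\beta-\tfrac13\beta^4\bar tv\big)q+\tfrac13\beta^4v^2\le o(\eta^2)/\bar t^2 .$$

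The first term is nonnegative, because $\bar tv\le\eta$. Hence every good $t$ satisfies $v(t)\le\eta/(2\bar t)$. The time $0$ is good by Lemma 3.1, so by continuity $T$ is good. This proves the upper bound.

For the lower bound take $t=T$ in (3.10). Since $T$ exceeds every power of $1/\lambda$, (3.3) gives $u(T)\le C\lambda T^{1-d/2}$. Lemma 2.1(i) and (3.11) then yield

$$\beta q(T)\ge c\lambda T^{-d/2}-\frac{CKz}T\big(v(T)+\lambda T^{1-d/2}\big)-\lambda^2T^{-d}.$$

By (3.1), $q(T)\le v(T/2)/T$ and $v(T)\le v(T/2)$. As $Kz\to0$, the lower bound follows. ♦

## 4. Long range order

We now show that Proposition 3.4 forces $\beta_*$ to be close to $\beta_c$. The two lemmas and the proposition of this section hold in every dimension $d\ge2$.

Besides Griffiths' inequalities and standard properties of the pressure (see [FV]), we use three published results.

(a) The GHS inequality [GHS] implies that for $h>0$,

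$$\sum_x\langle\sigma_0;\sigma_x\rangle_{\beta,h}\le M(\beta,h)/h. \tag{4.1}$$

The truncated correlations in this sum are nonnegative.

(b) Aizenman, Barsky, and Fernández [ABF] proved that the susceptibility $\chi(\beta)$ is finite for $\beta<\beta_c$. Hence $M(\beta,h)\le\chi(\beta)h$ there. Their differential inequality, for periodic boundary conditions, implies

$$M\le h\,\partial_hM+2M^3+\beta M^2\partial_\beta M. \tag{4.2}$$

They have $M^3$ in place of $2M^3$. Since $h\partial_hM\le M$, the weaker form (4.2) holds whether $h$ or $h/\beta$ is kept fixed in their $\beta$-derivative.

(c) Let $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ be the plus states at $(\beta,h)$ and $(\beta,0)$, and let $\sigma_A=\prod_{x\in A}\sigma_x$. Lebowitz's inequality [L] states that

$$\big|\langle\sigma_A\rangle\langle\sigma_B\rangle'-\langle\sigma_A\rangle'\langle\sigma_B\rangle\big|\le\langle\sigma_A\sigma_B\rangle-\langle\sigma_A\sigma_B\rangle'. \tag{4.3}$$

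The first lemma is a finite version of the integration of (4.2) in [ABF].

**Lemma 4.1:** *Let $\theta,h\in(0,1)$, $\beta\le2$ and $0<\delta\le1$. If $M(\beta,h)\ge h^{1-\theta}$, then*

$$M(\beta+\delta,h^{\theta/2})^2\ge\theta\delta/7 .$$

**Proof:** Dividing (4.2) by $M$ gives

$$1\le h\,\partial_h\log M+2M^2+\tfrac\beta2\partial_\beta M^2 .$$

Integrate over $[\beta,\beta+\delta]\times[h,h^{\theta/2}]$ with the measure $d\beta'\,dh'/h'$, and use monotonicity in both variables. Then pass to infinite volume, where the Gibbs state is unique at positive field. Put $M_1=M(\beta+\delta,h^{\theta/2})$. After division by $\log(1/h)$, the result is

$$\delta(1-\theta/2)\le\delta(1-\theta)+\big(2\delta+\tfrac32\big)M_1^2 .$$

This implies the claim. ♦

Let $\kappa$ be the minimum of $D$ over the unit lattice vectors, so that $\kappa\ge c\lambda$. The next lemma essentially squares the field, at a small cost in temperature.

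**Lemma 4.2:** *Let $h,\delta>0$ and $M(\beta,h)\ge m>0$. If $h'\ge32h^2/(\kappa^2\delta^2m^9)$, then $M(\beta+\delta,h')\ge m/2$.*

**Proof:** The pressure $\Pi$ satisfies $0\le\Pi(b,h)-\Pi(b,0)\le h$. For almost every $b$, its $b$-derivative is $\frac12\sum_{y\ne0}D(y)\langle\sigma_0\sigma_y\rangle_{b,h}$, and the same is true at zero field.

Write $S_h(y)=\langle\sigma_0\sigma_y\rangle_{b,h}$. Integrating the derivatives shows that for some $b\in[\beta,\beta+\delta]$,

$$\sum_yD(y)\big(S_h(y)-S_0(y)\big)\le2h/\delta .$$

All terms are nonnegative. Hence $S_h(e)-S_0(e)\le2h/(\kappa\delta)$ for every unit lattice vector $e$.

Apply (4.3) with $\sigma_A=\sigma_0\sigma_x$ and $\sigma_B=\sigma_0\sigma_{x+e}$. Since $S_h\ge m^2$ everywhere,

$$\Big|\frac{S_0(x+e)}{S_h(x+e)}-\frac{S_0(x)}{S_h(x)}\Big|\le\frac{2h}{\kappa\delta m^4}.$$

The ratio equals $1$ at the origin. Therefore $S_0(x)\ge m^2/2$ on the $\ell^1$-ball of radius $L=\kappa\delta m^4/(4h)$. Because $d\ge2$, this ball contains at least $L^2$ points.

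Let $M'=M(\beta+\delta,h')$. By monotonicity,

$$S_0(x)\le M'^2+\langle\sigma_0;\sigma_x\rangle_{\beta+\delta,h'} .$$

Average over the ball, and use (4.1) and $h'L^2m\ge2$. This gives

$$\frac{m^2}2\le M'^2+\frac{M'}{h'L^2}\le M'^2+\frac{mM'}2 ,$$

which forces $M'\ge m/2$. ♦

**Proposition 4.3:** *Suppose that $h>0$ satisfies $h^{1/44}\le\frac14$ and $h^{1/4}\le\kappa^2/32$. If $M(\beta,h)\ge h^{1/44}$, then $\beta_c\le\beta+2h^{1/44}$.*

**Proof:** Put $h_k=h^{(3/2)^k}$ and $m_k=h_k^{1/44}$. Then

$$\frac{32h_k^2}{\kappa^2m_k^{11}}=\frac{32h_k^{7/4}}{\kappa^2}\le h_{k+1},\qquad m_{k+1}\le\frac{m_k}2 .$$

Apply Lemma 4.2 repeatedly with $\delta=m=m_k$. The increments of $\beta$ add up to at most $2m_0$, so $M(\beta+2m_0,h_k)\ge m_k$ for all $k$. Since $m_k/h_k\to\infty$, fact (b) excludes $\beta+2m_0<\beta_c$. ♦

**Proof of Theorem 1:** We first bound $\beta_c$ from below. Suppose that $\beta_c<\beta<\beta_*$ and $\beta_*-\beta\le1$. Then $M(\beta,h)\ge h^{1/2}$ for all small $h$. Apply Lemma 4.1 with $\theta=\frac12$ and let $h\downarrow0$. Together with Proposition 3.4, this gives

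$$\frac{\beta_*-\beta}{14}\le M(\beta_*,0)^2=\langle X_T(0)\rangle_{\beta_*,0}^2\le v(T)\le\frac1T .$$

Hence

$$\beta_c\ge\beta_*-14e^{-K}. \tag{4.4}$$

For the upper bound let $h=T^{-d}$ and $M=M(\beta_*,h)$. Proposition 3.4, monotonicity in the field, (4.1) and Young's inequality give

$$c\lambda T^{1-d/2}\le\langle X_{T/2}(0)^2\rangle_{\beta_*,h}\le M^2+a(T/2)\frac Mh\le M^2+C\lambda T^{-d/2}\frac Mh .$$

If $M/h\le T^{1/2}$, the right side is at most $T^{1-2d}+C\lambda T^{(1-d)/2}$. This is impossible for small $\gamma$. Thus $M\ge h^{1-\theta}$ with $\theta=1/(2d)$.

Put $h_1=h^{\theta/2}=T^{-1/4}$ and $\delta=h_1^{1/44}=T^{-1/176}$. By Lemma 4.1,

$$M(\beta_*+\delta,h_1)\ge\Big(\frac\delta{14d}\Big)^{1/2}\ge h_1^{1/44}.$$

The smallness conditions of Proposition 4.3 hold for $h_1$, because $\kappa\ge c\lambda$ and $T$ exceeds every power of $1/\lambda$. Therefore

$$\beta_c\le\beta_*+3e^{-K/176}. \tag{4.5}$$

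Combining (4.4) and (4.5) with (2.9) proves (1.3). The assertions about the coefficients are (2.8) and Lemma 2.5. ♦♦

**Remark:** The restriction $d\ge4$ enters through the decay $\bar t^{-d/2}\le\bar t^{-2}$ in (2.3) and Section 3. In $d=4$ the expansion parameter at time $t$ is $\gamma^4$ times a power of $\log t$. The flow can therefore be followed up to $T=e^K$, and at that scale the polynomial losses of Section 4 do no harm. We expect the series to diverge, but do not prove this.
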